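\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.05in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\SW}{{\rm SW}}
\newcommand{\SB}{{\rm SB}}
\newcommand{\HB}{{\rm HB}}
\newcommand{\DB}{{\rm DB}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Swendsen--Wang dynamics is equivalent to a damped\\ single-bond dynamics on every graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
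\maketitle

\begin{abstract}
Ullrich showed that, for the random-cluster model on a graph with $m$ edges,
the ratio of the spectral gaps of the Swendsen--Wang and single-bond dynamics
lies between $1$ and $O(m\log m)$. We turn this comparison into an equivalence.
Damp the single-bond dynamics by accepting a move that merges or separates two
clusters only with probability $\min\{1,1/(pN)\}$, where $N$ is the number of
edges between them, and by relocating the bond after a rejected separation.
We prove that the Swendsen--Wang gap is $m$ times the gap of this slower chain,
up to absolute constants, for every graph, every $p$ and every integer $q$.
The same holds for all low-lying eigenvalues. We also show that the optimal
factor in Ullrich's bound for the heat-bath dynamics is $2m$, and that the
Swendsen--Wang gaps of a planar model and its dual differ by a factor $O(q)$,
whatever the size of the graph.
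\end{abstract}

\section{Introduction}

The Swendsen--Wang dynamics \cite{SW} updates all bonds of a random-cluster
configuration at once. This makes it useful in simulations and hard to analyze,
and much of what is known about it comes from comparison with chains that update
one bond at a time. The basic comparison is due to Ullrich \cite{U1,U2,U3}.
It was extended to non-integer cluster weights by Blanca and Sinclair \cite{BS},
and its lower half to entropy decay by Feng, Guo and Wang \cite{FGW}. It has been
used to transfer results on the Ising model on general graphs \cite{GJ} and on
critical planar Potts models \cite{GL}. However, its upper and lower bounds are a
factor $m\log m$ apart on a graph with $m$ edges. It therefore decides whether
the relaxation time is polynomial, but it does not determine the exponent.

In this article we identify a chain that inserts, deletes or moves one bond per
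step, and whose spectral gap determines that of the Swendsen--Wang dynamics up to
an absolute constant.

We begin with the model and the algorithms. Let $G=(V,E)$ be a finite graph with
$m\ge1$ edges, where loops and parallel edges are allowed. Let $p\in(0,1)$ and let
$q\ge1$ be an integer. The \emph{clusters} of $A\subseteq E$ are the connected
components of $(V,A)$, and $c(A)$ is their number. The \emph{random-cluster
measure} is
\[
\mu(A)\;\propto\;\Bigl(\frac p{1-p}\Bigr)^{|A|}q^{c(A)}.
\]
For a coloring $\sigma\in\{1,\dots,q\}^V$ let $E(\sigma)$ be the set of
monochromatic edges. The Edwards--Sokal measure \cite{ES},
\[
\nu(\sigma,A)\;\propto\;\Bigl(\frac p{1-p}\Bigr)^{|A|}\,\ind\bigl(A\subseteq E(\sigma)\bigr),
\]
has $A$-marginal $\mu$. Given $A$, the clusters have independent uniform colors.
Given $\sigma$, the set $A$ is Bernoulli percolation with parameter $p$ on
$G_\sigma=(V,E(\sigma))$.

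The \emph{Swendsen--Wang dynamics} $P_\SW$ draws $\sigma$ given $A$ and then a new
$A$ given $\sigma$. The \emph{heat-bath dynamics} $P_\HB$ stays put with
probability $\frac12$, and otherwise resamples a uniformly chosen edge from its
conditional law under $\mu$. The \emph{single-bond dynamics} $P_\SB$ also picks a
uniform edge $e$. If $e\in A$, it is deleted with probability $1-p$. If
$e\notin A$, it is inserted with probability $p$ when its endpoints are connected
in $A$, and with probability $p/q$ when they are not. Writing $\lambda$ for the
spectral gap, Ullrich's results for $m\ge3$ are
\begin{equation}\label{eq:old}
\lambda(P_\SB)\le\lambda(P_\SW)\le 8m\log m\,\lambda(P_\SB),
\qquad
\lambda(P_\SW)\le16m\log m\,\lambda(P_\HB).
\end{equation}
The last inequality is the main theorem of \cite{U1}.

A \emph{contact} of $A$ is a nonempty set that consists of all edges of $G$
between two given distinct clusters of $A$. Two clusters with contact $\Gamma$ are
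merged by $m$ single-bond steps at a rate proportional to $p|\Gamma|$. A
Swendsen--Wang step gives them just one chance to receive the same color. The
following chain imitates this saturation.

The \emph{damped bond dynamics} $P_\DB$ proposes a single-bond step $A\to B$, and
accepts it if $c(B)=c(A)$. Otherwise the edge $e$ in which $A$ and $B$ differ lies
in a contact $\Gamma$ of $A\cap B$, and the step is accepted with probability
\[
\theta_\Gamma=\min\Bigl\{1,\frac1{p|\Gamma|}\Bigr\}.
\]
A rejected insertion leaves $A$ unchanged. After a rejected deletion, $e$ is
replaced by a uniformly random edge of $\Gamma$. This chain is reversible for
$\mu$, and it is slower than the undamped ones:
$\lambda(P_\DB)\le\lambda(P_\SB)\le2\lambda(P_\HB)$.

Let $0=\lambda_0(P)\le\lambda_1(P)\le\dots$ be the eigenvalues of $I-P$. For all
four chains, $\lambda(P)=\lambda_1(P)$. Our main result is the following.

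\begin{theorem}\label{th:main}
There is an absolute constant $K$ such that, for every graph with $m$ edges,
every $p\in(0,1)$ and every integer $q\ge1$,
\[
\tfrac12\,m\,\lambda(P_\DB)\;\le\;\lambda(P_\SW)\;\le\;K\,m\,\lambda(P_\DB).
\]
More generally, for all $1\le j<2^m$,
\[
\tfrac12\min\{1,m\lambda_j(P_\DB)\}\;\le\;\lambda_j(P_\SW)\;\le\;K\min\{1,m\lambda_j(P_\DB)\}.
\]
\end{theorem}

The upper bound strengthens the main theorem of \cite{U1} in two ways: it has no
logarithm, and the chain on the right is slower. The lower bound shows that it is
sharp up to a constant on \emph{each} graph and at \emph{each} temperature. In
particular, on any family of graphs the two chains have the same dynamic critical
exponent, when $m$ local steps are counted as one unit of time.
Remarks~\ref{rem:damp} and \ref{rem:move} show that neither the damping nor the
relocation can be omitted.

For the undamped chains one can also give the best constants.

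\begin{theorem}\label{th:sharp}
For every graph, all $p$ and $q$, and all $j$,
\[
\lambda_j(P_\SW)\;\le\;m\,\lambda_j(P_\SB)\;\le\;2m\,\lambda_j(P_\HB).
\]
On forests $\lambda(P_\SW)=m\lambda(P_\SB)$, and
$\lambda(P_\SW)/\lambda(P_\HB)\to2m$ as $p\to0$.
\end{theorem}

This second statement is elementary. It follows from the Efron--Stein inequality
\cite{EfS}, applied given the coloring. The product structure given the coloring
has been exploited for entropy in \cite{BCPSV,BCSV}.

The method also applies to planar duality. Let $P^\dag_\SW$ be the Swendsen--Wang
dynamics on the dual graph, with parameters $q$ and $p^*$, where
$p^*/(1-p^*)=q(1-p)/p$. In \cite[Corollary~2]{U1} and \cite{U3} the two gaps are
compared up to a factor $O(qm\log m)$. We remove the dependence on the graph.

\begin{corollary}\label{coro:dual}
For every connected plane graph and all $p$ and $q$,
\[
(Kq)^{-1}\,\lambda(P_\SW)\;\le\;\lambda(P^\dag_\SW)\;\le\;Kq\,\lambda(P_\SW).
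\]
The order $q$ of the factor is optimal.
\end{corollary}

The work lies in the upper bound of Theorem~\ref{th:main}. It rests on a
Poincar\'e inequality for Bernoulli percolation in which a large contact is
charged once, and not once for each of its edges (Theorem~\ref{th:poincare}). We
prove it by revealing the edges in an adaptive order, least influential first.
This reduces it to a bound on a moment of order greater than two of the contact
sizes. For that bound we start from the method of Aizenman, Kesten and Newman
\cite{AKN}, in the ghost-field form due to Hutchcroft \cite{H}, and add a
self-improvement argument. The lower bound uses the pairwise independence of
color coincidences, as does the variational argument of Li and Sokal \cite{LS}.

Section~\ref{sec:gap} fixes notation for eigenvalues. In Section~\ref{sec:alg} we
express the Dirichlet forms of the algorithms through the joint measure.
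Theorem~\ref{th:main} is proved in Section~\ref{sec:main}.
Section~\ref{sec:rest} contains the proofs of the other two statements and the
examples.

\section{Spectral gap and Dirichlet forms}\label{sec:gap}

Let $P$ be irreducible and reversible with respect to $\mu$, and let
$\langle\cdot,\cdot\rangle$ be the inner product of $L_2(\mu)$. The Dirichlet form
of $P$ is
\[
\EE_P(f)=\langle f,(I-P)f\rangle=\sum_{\{A,B\}}\mu(A)P(A,B)\bigl(f(A)-f(B)\bigr)^2,
\]
where the sum is over unordered pairs. We call $\mu(A)P(A,B)$ the
\emph{conductance} of the pair. By the min--max principle,
\begin{equation}\label{eq:minmax}
\lambda_j(P)=\min_{\dim\mathcal V=j+1}\ \max_{0\ne f\in\mathcal V}\frac{\EE_P(f)}{\|f\|^2},
\qquad
\lambda_1(P)=\min_{f\text{ nonconstant}}\frac{\EE_P(f)}{\Var_\mu f}.
\end{equation}
Hence an inequality between two Dirichlet forms passes to all eigenvalues. As in
\cite{U1}, the spectral gap $\lambda(P)$ is one minus the largest modulus of an
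eigenvalue of $P$ other than $1$. It equals $\lambda_1(P)$ when $P$ is positive
semidefinite.

\section{Joint representation of the algorithms}\label{sec:alg}

Let $\CC(A)$ be the set of contacts of $A$, and let $\II(A)$ be the set of edges
outside $A$ whose endpoints are connected in $A$. The contacts and $\II(A)$
partition $E\setminus A$. For a function $f$ of $A$, an edge $e$ and a contact
$\Gamma\in\CC(A)$, put
\begin{gather*}
D_ef=f(A\cup e)-f(A),\qquad D_\Gamma f=\frac1{|\Gamma|}\sum_{e\in\Gamma}D_ef,\\
W_\Gamma f=p\sum_{e\in\Gamma}(D_ef-D_\Gamma f)^2+\min\{1,p|\Gamma|\}\,(D_\Gamma f)^2 .
\end{gather*}
Note that $W_\Gamma f\le p\sum_{e\in\Gamma}(D_ef)^2$, with equality if
$p|\Gamma|\le1$. The \emph{damped gradient} of $f$ on $G$ is
\[
\DD_Gf(A)=p\sum_{e\in\II(A)}(D_ef)^2+\sum_{\Gamma\in\CC(A)}W_\Gamma f .
\]

\begin{lemma}\label{lem:forms}
The chain $P_\DB$ is irreducible and reversible with respect to $\mu$, and
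\begin{align}
\EE_\SW(f)&=\E_\nu\Var(f\mid\sigma),\label{eq:sw}\\
m\,\EE_\SB(f)&=\E_\nu\Bigl[p\sum_{e\in E(\sigma)}(D_ef)^2\Bigr]
 =\sum_{e\in E}\E_\nu\Var(f\mid\sigma,A\setminus e),\label{eq:sb}\\
m\,\EE_\DB(f)&=\E_\mu\Bigl[p\sum_{e\in\II(A)}(D_ef)^2+\frac1q\sum_{\Gamma\in\CC(A)}W_\Gamma f\Bigr]
 =\E_\nu\bigl[\DD_{G_\sigma}f\bigr].\label{eq:db}
\end{align}
\end{lemma}

\begin{proof}
We have $P_\SW f=\E[\E[f\mid\sigma]\mid A]$, so
$\langle f,P_\SW f\rangle=\E_\nu[\E[f\mid\sigma]^2]$. This gives \eqref{eq:sw}.

Under $P_\SB$, the pair $\{A,A\cup e\}$ has conductance $p\mu(A)/m$ if
$e\in\II(A)$, and conductance $\kappa=p\mu(A)/(qm)$ if $e$ lies in a contact of
$A$. Given $A$, the set $\II(A)$ is contained in $E(\sigma)$. A contact is
contained in $E(\sigma)$ with probability $1/q$, and is otherwise disjoint from
it. This gives the first expression in \eqref{eq:sb}. The second follows because
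$D_ef=0$ for $e\in A$.

Now let $e,e'$ be distinct edges of $\Gamma\in\CC(A)$. Under $P_\DB$, the pair
$\{A,A\cup e\}$ has conductance $\theta_\Gamma\kappa$, and the pair
$\{A\cup e,A\cup e'\}$ has conductance $(1-\theta_\Gamma)\kappa/|\Gamma|$. In both
cases the value is the same in the two directions, so the chain is reversible. It
is irreducible because $\theta_\Gamma>0$. The pairs associated with $A$ and
$\Gamma$ contribute
\[
\kappa\Bigl[\theta_\Gamma\sum_{e\in\Gamma}(D_ef)^2
+(1-\theta_\Gamma)\sum_{e\in\Gamma}(D_ef-D_\Gamma f)^2\Bigr]
=\frac{\mu(A)}{qm}\,W_\Gamma f
\]
to the form. This is the first identity in \eqref{eq:db}. The second holds because
the contacts of $A$ in $G_\sigma$ are its contacts in $G$ that are contained in
$E(\sigma)$.
\end{proof}

\begin{lemma}\label{lem:order}
We have $\EE_\DB\le\EE_\SB\le2\EE_\HB$. All four chains are positive semidefinite,
and $m\lambda(P_\DB)\le1$.
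\end{lemma}

\begin{proof}
The first inequality follows from $W_\Gamma f\le p\sum_{e\in\Gamma}(D_ef)^2$. For
the second, the heat-bath probability of inserting an edge is $p$ or
$p/(p+q(1-p))\ge p/q$, according as its endpoints are connected or not. So every
conductance of $P_\HB$ is at least half that of $P_\SB$.

By \eqref{eq:sw} and \eqref{eq:sb}, the forms $\EE_\SW$, $\EE_\SB$ and $\EE_\DB$
are at most $\|f\|^2$, and $P_\HB$ is lazy. This proves positivity. Finally, for
$f=\ind(e\in A)$ only one term of the last sum in \eqref{eq:sb} is nonzero, so
$m\EE_\DB(f)\le m\EE_\SB(f)\le\Var_\mu f$.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}\label{sec:main}

The first two subsections concern independent percolation only. Throughout,
$\lesssim$ denotes an inequality up to an absolute constant. We repeatedly use
the following observation.

\begin{quote}
($*$) Fix the states of the edges outside a set $F$, contract the open ones and
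delete the closed ones. The contacts in the resulting graph are the nonempty sets
$\Gamma\cap F$, where $\Gamma$ runs over the contacts in $G$.
\end{quote}

\subsection{Technical lemmas}

The aim of this subsection is the following estimate.

\begin{proposition}\label{prop:moment}
There are absolute constants $\gamma\in(2,3]$ and $c_0$ such that percolation with
parameter $p$ on any graph with $m$ edges satisfies
\[
\E\sum_{\Gamma\in\CC(A)}(p|\Gamma|)^\gamma\;\le\;c_0\,p(1-p)\,m .
\]
\end{proposition}

We will show that, at a suitable scale, the edges between large clusters lie in
small sets that can be identified before the last bit of randomness is revealed.
Applying the best constant in the inequality to those sets then bounds that
constant in terms of half of itself.

It is convenient to use Poisson variables. We may assume that $G$ has no loops
and no isolated vertices. Fix $\beta>0$, give $F\subseteq E$ the \emph{weight}
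$w(F)=\beta|F|$, and put $R=w(E)$. Under $\P_t$, the configuration $\omega$ places
independent Poisson$(t\beta)$ numbers of points on the edges, and an edge is open
if it carries a point. The weights do not depend on $t$.

For $X\subseteq V$, let $v(X)$ be the weight of the edges touching $X$, let $n(X)$
be the number of points on them, and put
\[
H(X)=n(X)-t\,v(X),\qquad d(X)=\beta\sum_{x\in X}\deg x\;\ge\;v(X).
\]
Let $C_x$ be the cluster of $x$. Let $o$ be an independent random vertex with
$\P(o=x)=d(\{x\})/(2R)$. For any nonnegative $\phi$, which may also depend on the
configuration, the sum over all clusters satisfies
\begin{equation}\label{eq:root}
\E\sum_C\phi(C)=2R\;\E\,\frac{\phi(C_o)}{d(C_o)} .
\end{equation}

Let $X$ be the union of the clusters of a fixed set of vertices. Explore $X$ edge
by edge, spending time $\beta$ on each edge that touches it. This shows that
$H(X)=\Xi_{v(X)}$, where $\Xi$ is a compensated Poisson process of rate $t$ and
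$v(X)$ is a bounded stopping time. In particular, $\E_tH(X)=0$. For $t\le2$,
$a\ge1$ and fixed $k\ge2$, Doob's inequality gives
\begin{equation}\label{eq:doob}
\E\sup_{u\le a}|\Xi_u|^k\lesssim a^{k/2},\qquad
\E Z_a^2\lesssim\frac1a,\quad\text{where } Z_a=\sup_{u\ge0}\frac{|\Xi_u|}{\max\{a,u\}} .
\end{equation}
The second bound follows from the first by summing over dyadic ranges of $u$. We
only need $k\le48$, so the constants are absolute.

Given a scale $s\ge2$, \emph{mark} each vertex $x$ independently with probability
$1-e^{-d(\{x\})/s}$. Let $U=U(\omega)$ be the union of the clusters that contain a
marked vertex. Given $\omega$, a cluster $C$ is disjoint from $U$ with probability
$e^{-d(C)/s}$. For such a cluster let $Y(C)$ be the weight of the edges between
$C$ and $U$, and put $Y(C)=0$ for $C\subseteq U$. Finally, let $T=T(\omega)$ be
the set of edges that join two distinct clusters in $U$.

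\begin{lemma}\label{lem:Y}
For $t\in[\frac12,2]$ and every vertex $x$,
\[
\E_t\,Y(C_x)^{24}\lesssim s^{12},\qquad
\E_t\,\frac{Y(C_x)^4}{v(C_x)^2}\lesssim\log s .
\]
\end{lemma}

\begin{proof}
Write $Y=Y(C_x)$ and $v=v(C_x)$. Given the marks and $U$, the configuration on the
graph $G-U$ is again Poisson. If $x\notin U$, then $C_x$ is also the cluster of
$x$ in $G-U$. There its touching edges have weight $v-Y$, so the value of $H$
computed in $G-U$ is $H'=H(C_x)+tY$. Thus $tY\le|H(C_x)|+|H'|$. Applying
\eqref{eq:doob} in $G$, and conditionally in $G-U$, gives
\[
\E_t[Y^k;\,v\le a]\lesssim a^{k/2}\qquad(a\ge1,\ 2\le k\le48).
\]
Also $\P_t(Y>0,\ v>a)\le e^{-a/s}$. By the Cauchy--Schwarz inequality,
\[
\E_t[Y^k;\,a<v\le2a]\lesssim a^{k/2}e^{-a/(2s)}\qquad(k=4,\,24).
\]
Both claims follow by summing over $a=1,2,4,\dots$ and using $Y\le v$ on the event
$\{v\le1\}$.
\end{proof}

The next proof begins with the identity behind the two-ghost inequality
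\cite{AKN,H}. That identity gives $\E_t w(T)\lesssim R/\sqrt s$ at every scale. We
gain a small factor by choosing the scale.

\begin{lemma}\label{lem:scale}
Let $L$ be a sufficiently large integer. For every $G$ and $\beta$ there is
$r\in\{L^{-4j}:1\le j\le L^8\}$ such that, with $s=(Lr)^{-2}$ and $t=e^{-r}$,
\[
\E_t\,w(T)\;\lesssim\;\frac{R\,r}{\sqrt{\log L}} .
\]
\end{lemma}

\begin{proof}
The edges of $T$ are exactly those counted twice in $\sum_{C\subseteq U}v(C)$, and
they carry no points. Hence
\[
t\,w(T)=H(U)-\sum_{C\subseteq U}H(C).
\]
We have $\E_tH(U)=0$ and $\P(C\subseteq U\mid\omega)\le\min\{1,d(C)/s\}$. So
\eqref{eq:root} gives, with $v=v(C_o)$,
\begin{equation}\label{eq:ghost}
\E_t\,w(T)\;\lesssim\;R\;\E_t\,\frac{|H(C_o)|}{\max\{s,v\}} .
\end{equation}

For $r=L^{-4j}$ put $a=L^{-6}r^{-2}$ and $b=r^{-2}\log L$, so that $1\le a<s<b$.
The intervals $(a,b]\subseteq(L^{8j-6},L^{8j+2}]$ are disjoint for different $j$.
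We can therefore choose $j\le L^8$ with $\P_1(a<v\le b)\le L^{-8}$.

The exploration of $C_o$ has likelihood ratio $t^{n(C_o)}e^{(1-t)v}$ under $\P_t$
with respect to $\P_1$. Its second moment on $\{v\le b\}$ is
\[
\E_1\bigl[t^{2n(C_o)}e^{2(1-t)v};\,v\le b\bigr]
=\E_{t^2}\bigl[e^{(1-t)^2v};\,v\le b\bigr]\le e^{r^2b}=L .
\]
By the Cauchy--Schwarz inequality, $\P_t(a<v\le b)\le L^{-7/2}$. The random
variable on the right of \eqref{eq:ghost} is at most
$\frac asZ_a+Z_s\ind(a<v\le b)+Z_b$. By \eqref{eq:doob}, its mean is at most a
constant times
\[
\frac{\sqrt a}{s}+\frac{L^{-7/4}}{\sqrt s}+\frac1{\sqrt b}
=r\Bigl(L^{-1}+L^{-3/4}+(\log L)^{-1/2}\Bigr). \qedhere
\]
\end{proof}

Give the points of $\omega$ independent exponential lifetimes of mean one, and let
$\omega^u$ consist of the points with lifetime greater than $u$. If $\omega$ has
law $\P_t$, then $\omega^u$ has law $\P_{te^{-u}}$. The marks are never changed,
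and conditioning on a configuration always includes the marks.

Let $\mathcal A_e$ be the increasing event that both endpoints of $e$ lie in $U$.
We call $e$ \emph{$\rho$-fragile in $\omega$} if
$\P(\omega^\rho\in\mathcal A_e\mid\omega)<\frac12$. Such an edge is also
$\rho$-fragile in every smaller configuration.

\begin{lemma}\label{lem:fragile}
Let $t\in[\frac34,1]$, and suppose that $\delta=\rho\sqrt s$ is smaller than a
suitable absolute constant. Then
\[
\E_t\,w\bigl(\{e\in T:\ e\text{ is $\rho$-fragile}\}\bigr)
\;\lesssim\;R\,\rho\,\delta^6\sqrt{\log s}.
\]
\end{lemma}

\begin{proof}
Say that $e$ \emph{breaks} for $\omega$ if $\omega\in\mathcal A_e$ and, for some
$u\le\rho$, exactly one endpoint of $e$ lies in $U(\omega^u)$. Let $\tau$ be the
first such $u$, and let $C^e$ be the cluster in $\omega^\tau$ of the endpoint that
was lost. Put $g_e(\omega)=\P(e\text{ breaks}\mid\omega)$. Removing a point
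affects only one cluster. So if $e\in T(\omega)$, its two endpoints cannot leave
$U$ at the same time. If $e$ is also $\rho$-fragile, it follows that
$g_e(\omega)>\frac12$.

\emph{A flux bound.} The points with their lifetimes form a Poisson process with
intensity $t\beta e^{-u}\,du$ on each edge. The edge $e$ breaks at the death of a
point $(e',u)$, $u\le\rho$, exactly when $e$ and $e'$ both join the same cluster
$C\not\subseteq U(\omega^u)$ of $\omega^u$ to $U(\omega^u)$. The Mecke formula
\cite[Theorem~4.1]{LP} therefore gives, for any $\phi\ge0$,
\[
\beta\sum_e\E_t\bigl[\phi(\omega^\tau,C^e);\,e\text{ breaks}\bigr]
=\int_0^\rho te^{-u}\;\E_{te^{-u}}\sum_CY(C)^2\phi(\omega,C)\,du .
\]
By \eqref{eq:root}, the Cauchy--Schwarz inequality and Lemma~\ref{lem:Y},
\begin{equation}\label{eq:flux}
\beta\sum_e\E_t\bigl[\phi(\omega^\tau,C^e);\,e\text{ breaks}\bigr]
\;\lesssim\;R\rho\sqrt{\log s}\;\sup_{u\le\rho}\bigl(\E_{te^{-u}}\,\phi(\omega,C_o)^2\bigr)^{1/2}.
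\end{equation}
This holds for any $t$ with $[te^{-\rho},t]\subseteq[\frac12,2]$.

\emph{Sprinkling.} Let $\ell=\lfloor\delta^{-1/2}\rfloor$ and
$h=t(e^{\ell\rho}-1)\lesssim\ell\rho$. Let $\eta$ be independent of $\omega$, with
law $\P_h$, and put $\omega'=\omega+\eta$. Since $\delta$ is small, the intensities
$te^{-\rho}$ and $t+h$ lie in $[\frac12,2]$. Among the pairs $(e,\omega)$ with
$e\in T(\omega)$ and $e$ $\rho$-fragile in $\omega$, we distinguish two cases.

\emph{Case 1: $\P(g_e(\omega')\ge\frac18\mid\omega)\ge\frac18$.} Given $\omega'$,
the configuration $\omega$ has the law of $(\omega')^{\ell\rho}$. That is the law
of the intersection of $\ell$ independent copies of $(\omega')^\rho$. If
$g_e(\omega')\ge\frac18$, each copy lies in $\mathcal A_e$ with probability at
most $\frac78$. So, for fixed $e$, this case has probability at most
\[
8\,\P\bigl(\omega\in\mathcal A_e,\ g_e(\omega')\ge\tfrac18\bigr)
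\le8\,(\tfrac78)^\ell\,\P\bigl(g_e(\omega')\ge\tfrac18\bigr)
\le64\,(\tfrac78)^\ell\,\E\,g_e(\omega').
\]
Multiply by $\beta$, sum over $e$, and apply \eqref{eq:flux} at intensity $t+h$
with $\phi=1$. Since $(\frac78)^\ell\lesssim\delta^6$, this case contributes at
most the claimed amount.

\emph{Case 2: $\P(g_e(\omega')\ge\frac18\mid\omega)<\frac18$.} Now
$\E[g_e(\omega')\mid\omega]<\frac14$, while $g_e(\omega)>\frac12$. Use the coupling
$(\omega')^u=\omega^u+\eta^u$. With conditional probability greater than
$\frac14$, the edge $e$ breaks for $\omega$, at time $\tau$, but does not break for
$\omega'$. In that event $U(\omega^\tau+\eta^\tau)$ contains at least one endpoint
of $e$ but not exactly one. Hence $C^e\subseteq U(\omega^\tau+\eta)$. Define
\[
\psi(\omega,C)=\ind\bigl(C\not\subseteq U(\omega)\bigr)\;\P\bigl(C\subseteq U(\omega+\eta)\mid\omega\bigr).
\]
As $\eta$ is independent of $\omega$ and its lifetimes, we have shown that
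$\E[\psi(\omega^\tau,C^e);\,e\text{ breaks}\mid\omega]>\frac14$. By Jensen's
inequality,
\[
\E\bigl[\psi(\omega^\tau,C^e)^{12};\,e\text{ breaks}\mid\omega\bigr]>4^{-12}.
\]
So the contribution of this case is at most $4^{12}$ times the left side of
\eqref{eq:flux} with $\phi=\psi^{12}$.

To bound $\psi$, let $\eta$ grow over the time interval $[0,h]$, at rate $\beta$ on
each edge, and write $\eta_z$ for its state at time $z$. A vertex $x$ enters $U$
at rate $Y(C_x)$, evaluated in the current configuration. Thus
\[
\psi(\omega,C_x)=\int_0^h\E\bigl[Y(C_x)(\omega+\eta_z)\mid\omega\bigr]\,dz .
\]
By Minkowski's inequality and Lemma~\ref{lem:Y}, the $L_{24}$-norm of
$\psi(\omega,C_o)$ under $\P_{te^{-u}}$ is $\lesssim h\sqrt s\lesssim\sqrt\delta$.
The supremum in \eqref{eq:flux} is therefore $\lesssim\delta^6$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:moment}]
Let $L$ be a large integer, to be fixed below, and put $\gamma=2+L^{-10}$. Given
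$R_0$, let $M$ be the least constant such that
\begin{equation}\label{eq:M}
\E_1\sum_\Gamma w(\Gamma)^\gamma\le MR
\end{equation}
for all $G$ and $\beta$ with $R\le R_0$. Contacts are disjoint, so
$M\le R_0^{\gamma-1}<\infty$. We show that $M$ is bounded independently of $R_0$.

Fix $G$ and $\beta$ with $R\le R_0$, and let $\omega$ have law $\P_1$. Take $r$ and
$s$ from Lemma~\ref{lem:scale}. For large $L$,
\[
r\sqrt s=L^{-1},\qquad s\le L^{8L^8},\qquad\sqrt{\log s}\le L^5,\qquad r^{2-\gamma}\le3 .
\]
Put $\rho_i=2^{-i}r$, and define
\[
F_0=T(\omega^{\rho_0}),\qquad
F_i=\bigl\{e\in T(\omega^{\rho_i}):\ e\text{ is $\rho_{i-1}$-fragile in }\omega^{\rho_i}\bigr\}\quad(i\ge1).
\]
Apply Lemma~\ref{lem:scale} for $i=0$, and Lemma~\ref{lem:fragile} with
$\delta=2^{1-i}/L$ for $i\ge1$. This gives
\begin{equation}\label{eq:Fi}
\E\,w(F_i)\lesssim\frac{R\,\rho_i\,2^{-6i}}{\sqrt{\log L}}\qquad(i\ge0).
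\end{equation}

These sets cover $T(\omega)$ in the sense that
\begin{equation}\label{eq:cover}
\ind\bigl(e\in T(\omega)\bigr)\le2\sum_{i\ge0}\P(e\in F_i\mid\omega).
\end{equation}
Indeed, let $e\in T(\omega)$, and let $i$ be the least index for which $e$ is not
$\rho_i$-fragile in $\omega$. It exists because $\omega$ has finitely many points.
With conditional probability at least $\frac12$ we have
$\omega^{\rho_i}\in\mathcal A_e$, and then $e\in T(\omega^{\rho_i})$. If $i\ge1$,
then $e$ is $\rho_{i-1}$-fragile in $\omega$, and hence in $\omega^{\rho_i}$. This
proves \eqref{eq:cover}.

For a random function $X$ on the contacts of $\omega$, write
$\|X\|_\gamma^\gamma=\E\sum_\Gamma|X(\Gamma)|^\gamma$. Condition on
$\omega^{\rho_i}$, which determines $F_i$, and on $\omega$ outside $F_i$. The
remaining points on the edges of $F_i$ are independent Poisson$(\kappa_i\beta)$
variables, where $\kappa_i=1-e^{-\rho_i}\ge\rho_i/2$. The edges of $F_i$ are closed
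in $\omega^{\rho_i}$. By ($*$), we may therefore apply \eqref{eq:M} to a graph with
edge set $F_i$ and parameter $\kappa_i\beta$. Together with \eqref{eq:Fi}, this
gives
\[
\|w(\Gamma\cap F_i)\|_\gamma^\gamma\le M\kappa_i^{1-\gamma}\,\E\,w(F_i)
\lesssim\frac{MR\,\rho_i^{2-\gamma}\,2^{-6i}}{\sqrt{\log L}}
\lesssim\frac{MR\,2^{-5i}}{\sqrt{\log L}} .
\]
By \eqref{eq:cover} and the inequalities of Jensen and Minkowski,
\[
\|w(\Gamma\cap T)\|_\gamma\le2\sum_{i\ge0}\|w(\Gamma\cap F_i)\|_\gamma
\lesssim\Bigl(\frac{MR}{\sqrt{\log L}}\Bigr)^{1/\gamma}.
\]
The implied constant does not depend on $L$, and $\gamma\le3$. We can thus fix an
absolute $L$ for which $\|w(\Gamma\cap T)\|_\gamma\le\frac12(MR)^{1/\gamma}$.

A contact that is not contained in $T$ touches a cluster outside $U$. Since
$\sum_Cd(C)=2R$,
\[
\|w(\Gamma\setminus T)\|_\gamma^\gamma\le\E\sum_Cd(C)^\gamma e^{-d(C)/s}\le2s^2R .
\]
Add the two bounds and take the supremum over $G$ and $\beta$. We obtain
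$M^{1/\gamma}\le\frac12M^{1/\gamma}+(2L^{16L^8})^{1/\gamma}$. So \eqref{eq:M} holds
for all graphs with the absolute constant $M=16L^{16L^8}$.

It remains to pass from $\beta$ to $p$. If $p\le\frac12$, then
$\beta=-\log(1-p)\in[p,2p]$, and \eqref{eq:M} gives
$\E\sum_\Gamma(p|\Gamma|)^\gamma\le2Mpm\le4Mp(1-p)m$. If $p>\frac12$, write $A$ as
the union of independent percolations with parameters $2p-1$ and $\frac12$. The
first leaves on average $2(1-p)m$ edges closed. Contract its open edges and apply
the case $p=\frac12$. This gives
$\E\sum_\Gamma(|\Gamma|/2)^\gamma\le2M(1-p)m$. The proposition follows with
$c_0=32M$.
\end{proof}

\subsection{A Poincar\'e inequality for percolation}

\begin{theorem}\label{th:poincare}
There is an absolute constant $K\ge1$ such that, for percolation with any
parameter $p$ on any finite graph $G$, and for every function $f$,
\[
\Var f\;\le\;K\;\E\bigl[\DD_Gf\bigr].
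\]
\end{theorem}

\begin{proof}
Call a contact \emph{large} if $p|\Gamma|>1$. If $e$ lies in a large contact
$\Gamma$, put $a_e=D_ef-D_\Gamma f$ and $b_e=b_\Gamma=|D_\Gamma f|$. For all other
edges put $a_e=D_ef$ and $b_e=0$, and put $b_\Gamma=0$ for contacts that are not
large. Then $a_e$ and $b_e$ vanish when $e\in A$, we have
$|D_ef|\le|a_e|+b_e$, and
\begin{equation}\label{eq:split}
\DD_Gf=p\sum_ea_e^2+\sum_\Gamma b_\Gamma^2 .
\end{equation}

Reveal the edges one at a time, and let $\FF_i$ be the information available after
$i$ steps. At step $i$, reveal an edge $e_i$ that minimizes
$\E[b_e\mid\FF_{i-1}]$ among the unrevealed edges, with ties broken by a fixed
rule. Put
\[
\xi_i=\frac{\E[b_{e_i}\mid\FF_{i-1}]}{1-p}.
\]
The $i$th increment of the martingale $\E[f\mid\FF_i]$ has conditional variance
$\frac p{1-p}\,\E[D_{e_i}f\mid\FF_{i-1}]^2$. Since $a_e$ vanishes when $e$ is open,
$\E[|a_{e_i}|\mid\FF_{i-1}]^2\le(1-p)\,\E[a_{e_i}^2\mid\FF_{i-1}]$. Summing over
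$i$ gives
\begin{equation}\label{eq:mart}
\Var f\le2p\;\E\sum_ea_e^2+2p(1-p)\;\E\sum_i\xi_i^2 .
\end{equation}

Fix $z>0$. Stop just before the first step $i$ with $\xi_i>z$, and let $F$ be the
set of edges not yet revealed. If there is no such step, let $F=\emptyset$. Then
$\#\{i:\xi_i>z\}\le|F|$. Put
\[
N(z)=p(1-p)\,\E|F|,\qquad x_\Gamma=p\,|\Gamma\cap F|,\qquad y_\Gamma=b_\Gamma/z .
\]
By the choice of the order, \emph{every} $e\in F$ satisfies
$\E[b_e\mid\FF_{i-1}]>(1-p)z$ at the stopping step. Hence
\begin{equation}\label{eq:N1}
N(z)\le\E\sum_\Gamma x_\Gamma y_\Gamma .
\end{equation}
Given what has been revealed, the edges of $F$ form a percolation with parameter
$p$. Contacts are disjoint sets of closed edges, so
$\E\sum_\Gamma x_\Gamma\le N(z)$. By ($*$) and Proposition~\ref{prop:moment},
\begin{equation}\label{eq:N2}
\E\sum_\Gamma\bigl(x_\Gamma+x_\Gamma^\gamma\bigr)\le(1+c_0)\,N(z).
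\end{equation}

Let $\eps=1/(2+2c_0)$ and $\alpha=\gamma/(\gamma-1)$. Since $\gamma>2$, we have
$\alpha<2$. For all $x,y\ge0$,
\[
xy\le\eps\,(x+x^\gamma)+\eps^{1-\alpha}y^\alpha\,\ind(y>\eps).
\]
This is clear if $y\le\eps$ or $y\le\eps x^{\gamma-1}$. Otherwise it follows from
$x<(y/\eps)^{\alpha-1}$. Inserting this in \eqref{eq:N1} and using \eqref{eq:N2},
we get
\[
N(z)\le2\eps^{1-\alpha}\;\E\sum_\Gamma(b_\Gamma/z)^\alpha\,\ind(z<b_\Gamma/\eps).
\]
Therefore
\[
p(1-p)\;\E\sum_i\xi_i^2\le\int_0^\infty2z\,N(z)\,dz
\le\frac4{(2-\alpha)\,\eps}\;\E\sum_\Gamma b_\Gamma^2 .
\]
With \eqref{eq:split} and \eqref{eq:mart}, this proves the theorem for
$K=8/((2-\alpha)\eps)$.
\end{proof}

\subsection{Proof}

The lower bound will follow from the next lemma. A \emph{cluster function} is a
function of $A$ that depends only on the partition of $V$ into clusters. For such
a function, $D_ef=0$ on $\II(A)$ and $D_ef=D_\Gamma f$ for $e\in\Gamma$. Hence
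\begin{equation}\label{eq:cluster}
W_\Gamma f\le(D_\Gamma f)^2,\qquad\DD_Gf\le\sum_{\Gamma\in\CC(A)}(D_\Gamma f)^2 .
\end{equation}

\begin{lemma}\label{lem:bessel}
Let $j\ge1$ and suppose that $\Lambda=\lambda_j(P_\SW)<1$. Let $f$ lie in the span
of eigenfunctions for $\lambda_0(P_\SW),\dots,\lambda_j(P_\SW)$. Then $f$ is a
cluster function, and
\[
\E_\mu\sum_{\Gamma\in\CC(A)}(D_\Gamma f)^2\le(q-1)\,\frac\Lambda{1-\Lambda}\,\|f\|^2 .
\]
\end{lemma}

\begin{proof}
The assumption forces $q\ge2$. On the given span $P_\SW$ is invertible, so
$f=P_\SW h$ for some $h$ in it. Put $g=\E[h\mid\sigma]$. Then $f=\E[g\mid A]$,
which is a cluster function, and
\[
\E_\nu\Var(g\mid A)=\langle h,P_\SW h\rangle-\|f\|^2
=\langle f,(P_\SW^{-1}-I)f\rangle\le\frac\Lambda{1-\Lambda}\,\|f\|^2 .
\]
Given $A$, the events $\{\Gamma\subseteq E(\sigma)\}$, $\Gamma\in\CC(A)$, have
probability $1/q$ and are pairwise independent. So the variables
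\[
\chi_\Gamma=\frac{q\,\ind(\Gamma\subseteq E(\sigma))-1}{\sqrt{q-1}}
\]
are centered and orthonormal. Conditioning the coloring of $A$ on
$\Gamma\subseteq E(\sigma)$ gives the coloring of $A\cup e$, for any $e\in\Gamma$.
Hence $D_\Gamma f=\sqrt{q-1}\;\E[g\chi_\Gamma\mid A]$. Bessel's inequality gives
$\sum_\Gamma(D_\Gamma f)^2\le(q-1)\Var(g\mid A)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Given $\sigma$, the set $A$ is percolation on $G_\sigma$. By Lemma~\ref{lem:forms}
and Theorem~\ref{th:poincare},
\[
\EE_\SW(f)=\E_\nu\Var(f\mid\sigma)\le K\,\E_\nu\bigl[\DD_{G_\sigma}f\bigr]=K\,m\,\EE_\DB(f).
\]
By \eqref{eq:minmax}, $\lambda_j(P_\SW)\le Km\lambda_j(P_\DB)$. Since also
$\lambda_j(P_\SW)\le1\le K$, the upper bound follows.

The lower bound is trivial if $\Lambda=\lambda_j(P_\SW)>\frac12$. Otherwise let $f$
lie in the $(j+1)$-dimensional space of Lemma~\ref{lem:bessel}. By \eqref{eq:db}
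and \eqref{eq:cluster},
\[
m\,\EE_\DB(f)\le\frac1q\,\E_\mu\sum_\Gamma(D_\Gamma f)^2\le2\Lambda\,\|f\|^2 .
\]
So $m\lambda_j(P_\DB)\le2\Lambda$. For $j=1$ the minimum with $1$ can be dropped,
by Lemma~\ref{lem:order}.
\end{proof}

\section{Proof of Theorem~\ref{th:sharp} and Corollary~\ref{coro:dual}}\label{sec:rest}

\subsection{The undamped chains}

\begin{proof}[Proof of Theorem~\ref{th:sharp}]
The Efron--Stein inequality says that the variance of a function of independent
variables is at most the sum of its expected conditional variances given all
variables but one. The edges are independent given $\sigma$. So \eqref{eq:sw} and
\eqref{eq:sb} give $\EE_\SW\le m\EE_\SB$. Together with Lemma~\ref{lem:order} and
\eqref{eq:minmax}, this proves the inequalities.

On a forest, $\mu$ is a product measure. Let $Q$ be the two-state chain that opens
an edge with probability $p/q$ and closes it with probability $1-p$. Then $P_\SW$
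applies $Q$ independently to all edges, and $P_\SB$ applies it to one uniform
edge. Hence $\lambda(P_\SW)=m\lambda(P_\SB)=1-p+p/q$, while
$\lambda(P_\HB)=1/(2m)$.
\end{proof}

The next two examples explain the definition of $P_\DB$.

\begin{remark}\label{rem:damp}
Theorem~\ref{th:main} fails with $P_\SB$ in place of $P_\DB$. Let $G$ consist of
two vertices joined by $m$ edges, and take $p=\frac12$ and $q=2^m$. Under $P_\SW$,
the indicator of $A=\emptyset$ is a two-state Markov chain whose switching
probabilities are both at most $2^{-m}$. So $\lambda(P_\SW)\le2^{1-m}$.

On the other hand, $\mu$ gives the same mass $\mu_*$ to all nonempty sets, and
$P_\SB$ gives conductance $\mu_*/(2m)$ to every edge of the cube $2^E$. With unit
conductances, effective resistances in the cube are $O(1/m)$. Therefore
\[
\Var_\mu f\le\mu_*\sum_A\bigl(f(A)-f(\emptyset)\bigr)^2\lesssim2^m\,\EE_\SB(f).
\]
Thus $\lambda(P_\SW)\lesssim\lambda(P_\SB)$ here, whereas the ratio is $m$ on
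forests.
\end{remark}

\begin{remark}\label{rem:move}
Theorem~\ref{th:main} also fails for the chain $P'$ in which a rejected deletion
leaves $A$ unchanged. Let $q=1$ and $p=\frac12$, so that $\lambda(P_\SW)=1$. Take
$k$ binary trees of depth $\ell=\lceil k^{3/2}\rceil$. Identify all roots to a
vertex $x$ and all leaves to a vertex $y$, and add one edge $e=\{x,y\}$.

The open cluster of a root is a critical branching process. It reaches depth
$\ell$ with probability of order $1/\ell$, and has at least $n$ vertices with
probability of order $n^{-1/2}$. So, with probability tending to one as
$k\to\infty$, the cluster of $x$ in $A\setminus e$ misses $y$ and has at least
$k^{7/4}$ vertices. At least as many closed tree edges then leave it. Given this
cluster, their lower endpoints are connected to $y$ independently, each with
probability $\gtrsim1/\ell$. Hence, with probability tending to one, $e$ lies in a
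contact of $A\setminus e$ of size $\gtrsim k^{1/4}$. The test function
$\ind(e\in A)$ now shows that $m\lambda(P')\to0$.
\end{remark}

\subsection{Dual graphs}

Let $G$ be a connected plane graph with dual $G^\dag$. To $A\subseteq E$ associate
the set $A^\dag$ of dual edges that cross edges outside $A$. This bijection maps
$\mu$ to the random-cluster measure on $G^\dag$ with parameters $p^*$ and $q$; see
\cite[Section~6.1]{G}. We can therefore view $P^\dag_\SW$ as a chain on subsets of
$E$ that is reversible for $\mu$.

\begin{proof}[Proof of Corollary~\ref{coro:dual}]
Write $\Lambda=\lambda(P_\SW)$ and $\Lambda^\dag=\lambda(P^\dag_\SW)$. By symmetry
it suffices to show that $\Lambda^\dag\le Kq\Lambda$. Since $\Lambda^\dag\le1$, we
may assume that $\Lambda<1$. Let $f$ be a normalized eigenfunction of $I-P_\SW$
for $\Lambda$.

Let $\sigma^\dag$ be the coloring in the Edwards--Sokal coupling on $G^\dag$, and
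let $F$ be the set of edges of $G$ that cross a bichromatic dual edge. Given
$\sigma^\dag$, the edges of $F$ are open, and the others are open independently
with probability $1-p^*$. This is percolation on $G/F$, and its contacts are the
contacts of $A$ in $G$. By Lemma~\ref{lem:bessel}, $f$ is a cluster function, and
it remains one on $G/F$. Apply \eqref{eq:sw} to the dual model, and then
Theorem~\ref{th:poincare} on $G/F$, \eqref{eq:cluster} and Lemma~\ref{lem:bessel}:
\[
\Lambda^\dag\le\E\Var(f\mid\sigma^\dag)\le K\,\E_\mu\sum_\Gamma(D_\Gamma f)^2
\le K(q-1)\,\frac\Lambda{1-\Lambda}.
\]
Hence $\Lambda^\dag\le K(q-1)\Lambda+\Lambda\Lambda^\dag\le Kq\Lambda$.

If $G$ is a single edge, then $G^\dag$ is a loop. In this case $\Lambda^\dag=1$ and
$\Lambda=1-p+p/q$, which tends to $1/q$ as $p\to1$. So the order $q$ is optimal.
\end{proof}

\section{Conclusion}

At the level of the low-lying spectrum, a Swendsen--Wang step is a sweep of bond
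updates in which the rate of merging any two clusters is capped. This holds with
constants that do not depend on the graph, the temperature or the number of
colors. In this sense the cap accounts for the whole distance between the two
sides of \eqref{eq:old}, apart from the logarithm, which is not needed.

The results have three limitations. The constant $K$ produced by the proof is
enormous, and we do not know its best value. We have treated only integer $q$.
Finally, the statements concern eigenvalues. Passing to mixing times in total
variation still costs the usual factor $\log(1/\min_A\mu(A))$, and we do not know
whether the mixing time of $P_\HB$ is always at most $m(\log m)^{O(1)}$ times that
of $P_\SW$ for fixed $p$ and $q$.

\end{document}
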